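\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Slice disks whose Lagrangians are not ribbon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A slice disk determines a Lagrangian in the rational Alexander module of its
boundary. We show that a Lagrangian which comes from a smooth slice disk need not
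come from any ribbon disk, or even from a topological homotopy-ribbon disk. For the
connected sum of a torus knot with its mirror image we realize \emph{every}
Lagrangian by a smooth disk in the $4$-ball. For infinitely many of these knots we
find a congruence which the ribbon Lagrangians must satisfy.

It follows that the kernel of a slice disk on the integral Alexander module need not
be a Lagrangian, and that the Casson--Gordon condition can fail for characters which
vanish on the Lagrangian of a slice disk.

\medskip
\noindent\textbf{AMS Classification}\quad 57K10; 57N70

\noindent\textbf{Keywords}\quad Slice disk, ribbon disk, Lagrangian, string link,
Casson--Gordon invariant
\end{abstract}

\section{Introduction}

The Lagrangian of a slice disk $D$ for a knot $K$ is the kernel $L(D)$ of the map from
the rational Alexander module of $K$ to that of $D$. Much of the theory of slice knots
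is organized around it. The higher-order signatures of Cochran, Orr and Teichner
\cite{COT} start from a choice of Lagrangian, as does the theory of derivatives in
\cite{CHL}. Lagrangians also tell disks apart. Meier and Zupan \cite{MZ} found
infinitely many homotopy-ribbon disks for the sum of a torus knot and its mirror
image, and Meier and Miller \cite{MM} used kernels of this kind to show that disks
can remain distinct after local knotting.

It is an old problem whether slice disks behave like ribbon disks with respect to
their Lagrangians. Casson and Gordon \cite{CG} obtain from $D$ a metabolizer in the
homology of each branched cover of $K$ of prime power order. Gilmer
\cite{G1},\cite{G2} and Letsche \cite{Le} stated slicing obstructions in which one
object, the Lagrangian of $D$ or its counterpart on a Seifert surface, controls all
of these covers at once. Friedl \cite{F} pointed out that the arguments have gaps,
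caused by possible $\Z$-torsion, and proved a statement of this type for ribbon
disks. Gilmer and Livingston \cite{GL} later worked around the difficulty, for knots
of genus one, by excluding finitely many primes. As far as I know it has remained
open whether the conclusion really fails for the Lagrangian of some slice disk.
Behind this lies a sharpened form of the slice-ribbon problem: \emph{is the Lagrangian
of a smooth slice disk always the Lagrangian of a ribbon disk?}

We will see that the conclusion does fail, so that the answer is no. Let $T$ be the
$(p,q)$ torus knot and $Q=T\#-T$. The Lagrangians $L_u$ of $Q$ are indexed by the
elements $u$ of norm one in a product of cyclotomic fields, and $L_1$ belongs to the
standard ribbon disk. Theorem~\ref{th.real} says that every $L_u$ is the Lagrangian of
a smooth disk in $B^4$. Theorem~\ref{th.cong} gives a congruence on $u$ which holds
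when the disk is homotopy-ribbon. If $p\ge3$ is a prime power and $q$ is an odd prime,
this congruence excludes $L_{-1}$ and infinitely many others. The smallest example is
$T_{4,3}\#-T_{4,3}$.

Our disks come from $2$-strand string links, or rather from the homology cobordisms of
the fiber surface of $T$ which are their branched covers. The number $u$ is
essentially a value of the Gassner representation of the string link (see
\cite{KLW}), and string links attain many more values than braids do.

I should emphasize what is not proved. The knot $Q$ is itself a ribbon knot, so the
slice-ribbon conjecture is untouched, and so are the assertions of Gilmer and Letsche
that \emph{some} suitable Lagrangian exists. What the examples show is that none of
these can be established while keeping the Lagrangian of the given disk.

\section{Lagrangians of slice disks}

\subsection{Preliminaries}\label{sec.prel}

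Let $\Lambda=\Z[t,t^{-1}]$, with the involution $\bar t=t^{-1}$. For a knot, a
concordance or a slice disk, $\A(\cdot)$ will denote the first homology of the infinite
cyclic cover of its exterior. Slice disks are locally flat disks in $B^4$; we will say
when they are smooth. A slice disk $D$ for $K$ is \emph{homotopy-ribbon} if
$\pi_1(S^3-K)\to\pi_1(B^4-D)$ is onto. Ribbon disks have this property, and it implies
that $\A(K)\to\A(D)$ is onto. We set
$$P(D)=\Ker\{\A(K)\to\A(D)\},\qquad L(D)=P(D)\otimes\Q\subseteq\A(K)\otimes\Q .$$
Then $L(D)$ is a \emph{Lagrangian}, i.e.\ a submodule equal to its own annihilator under
the rational Blanchfield form \cite[Theorem 4.4]{COT}. We say that $D$ \emph{induces}
$L(D)$. Since $\A(K)$ has no $\Z$-torsion, we regard it as a subset of
$\A(K)\otimes\Q$.

Fix coprime integers $p,q\ge2$ and put $n=pq$. Let $T$ be the $(p,q)$ torus knot and $X$
its exterior. Its Alexander module is the ring
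$$\OO=\Lambda/(\Delta),\qquad \Delta=\frac{(t^n-1)(t-1)}{(t^p-1)(t^q-1)} .$$
Since $\Delta(1)=1$, the element $1-t$ is a unit of $\OO$. The algebra $E=\OO\otimes\Q$ is
a product of cyclotomic fields, each preserved by the involution. If $G$ denotes the
cyclic group of order $n$ generated by $t$, then $E$ is a direct factor of $\Q[G]$.

Let $Q=T\#-T$. The $0$-surgery $M$ on $Q$ is the double of $X$, and the two copies of $X$
give a splitting $\A(Q)=\OO\oplus\OO$. The Blanchfield form is the sum of that of $T$
and its negative. Over each field factor of $E$, a Lagrangian is an isotropic line in a
plane whose two coordinate axes are not isotropic. It is therefore the graph of an
isometry, and the Lagrangians of $Q$ are exactly the submodules
$$L_u=\{(x,-ux): x\in E\},\qquad u\in E,\quad u\bar u=1 .$$

Suppose that $C\subseteq S^3\times I$ is a smooth concordance from $T$ to itself. The
inclusions of the two ends define maps $i_0,i_1\colon\OO\to\A(C)$. Each depends on a
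choice of lift to the infinite cyclic cover, and so is defined up to a power of $t$.

\begin{lemma}\label{lem.disk}
Suppose that, for some choice of lifts, the map $E\oplus E\to\A(C)\otimes\Q$ given by
$(x,y)\mapsto i_0x+i_1y$ has kernel $L_u$. Then $L_u$ is induced by a smooth slice disk
for $Q$.
\end{lemma}

\begin{proof}
We use the usual passage from concordances to disks. After an isotopy relative to the
boundary, $C$ is a product near a vertical arc of $S^3\times I$ which it contains.
Removing a tubular neighborhood of this arc leaves a $4$-ball, in which $C$ becomes a
smooth slice disk $D$ for $Q$. The exteriors of $D$ and $C$ are the same, so
$L(D)=L_{t^ku}$ for some $k$.

The sphere which splits $Q$ into its two summands meets $Q$ in two points. A full twist
along this sphere, about the axis through these points, is a diffeomorphism of
$(S^3,Q)$. It is isotopic to the identity of $S^3$, and so extends over $B^4$. It
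conjugates the group of one summand by the meridian, and so carries $L_v$ to
$L_{t^{\pm1}v}$. Now apply a suitable power of it to $D$.
\end{proof}

\subsection{Invariant concordances}\label{sec.inv}

Let $S^1$ act on $S^3\subseteq\C^2$ by $z\cdot(z_1,z_2)=(z^pz_1,z^qz_2)$. The orbit space is
$S^2$. There are two exceptional orbits, over points $a$ and $b$, with isotropy groups
of orders $p$ and $q$. The knot $T$ is the orbit over a third point $o$, and $X$ lies
over a disk $B\subseteq S^2-o$ containing $a$ and $b$. Every other regular orbit has
linking number $n$ with $T$.

Let $\delta$ be a smooth arc in $(S^2-\{a,b\})\times I$ from $(o,0)$ to $(o,1)$, vertical
near its ends. Its preimage $C_\delta\subseteq S^3\times I$ is a smooth concordance from
$T$ to itself. The exterior $X_\delta$ of $C_\delta$ is the preimage of the exterior
$B_\delta$ of $\delta$ in $S^2\times I$. We think of the arcs $\{a,b\}\times I$ as a string
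link in $B_\delta$.

Choose an $S^1$-invariant closed $1$-form on $X_\delta$ representing the generator of
$H^1(X_\delta;\Z)$. Its value on the vector field of the action is constant, so
integration gives a map $f\colon X_\delta\to S^1$ with $f(z\cdot x)=z^nf(x)$. Put
$R=f^{-1}(1)$. The $n$-th roots of unity act on $R$ with quotient $B_\delta$, and the
infinite cyclic cover of $X_\delta$ is $R\times\R$. The covering translation $t$ acts on
the first factor by a primitive $n$-th root of unity, which lets us identify the group
of these roots with $G$. Thus
\begin{equation}\label{eq.R}
\A(C_\delta)=H_1(R),
\end{equation}
where $R\to B_\delta$ is a $G$-cover branched along the string link.

Over each end, $R$ restricts to the corresponding $G$-cover $F\to B$, where $F$ is the
fiber surface of $T$ and $H_1(F)=\OO$. The monodromies of this cover around $a$ and $b$
have orders $p$ and $q$. Since $\partial F$ is connected, the monodromy $g$ around
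$\partial B$ generates $G$. In particular $1-g$ divides $1-t$ in $\Z[G]$, and is a unit of
$\OO$.

The intersection form of $F$ defines a pairing
$$\langle x,y\rangle=\sum_{k=0}^{n-1}(x\cdot t^ky)\,t^k\in\Z[G],\qquad x,y\in H_1(F),$$
which is linear in $x$ and skew-Hermitian. Its image in $\OO$ is $x\bar y\theta$, for a
fixed $\theta\in\OO$ with $\bar\theta=-\theta$. The values $\langle x,y\rangle$ are killed by
$\Delta$, so they lie in the factor $E$ of $\Q[G]$. As the intersection form is
non-degenerate, $\theta$ is invertible in $E$.

\subsection{Realization of Lagrangians}

\begin{theorem}\label{th.real}
For all coprime $p,q\ge2$, every Lagrangian of $T_{p,q}\#-T_{p,q}$ is induced by a smooth
slice disk in $B^4$.
\end{theorem}

We will produce the arc $\delta$ by surgery on an unknot with prescribed equivariant
self-linking. This is the device by which Levine realized Alexander polynomials
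\cite{L}.

Write $B^*=B-\{a,b\}$. We call a knot $U$ in the interior of $B^*\times I$
\emph{admissible} if
\begin{itemize}
\item[(i)] $U$ is null-homologous in $B^*\times I$, and
\item[(ii)] $U$ bounds an imbedded disk in $(S^2-\{a,b\})\times I$.
\end{itemize}
The disk in (ii) may meet $o\times I$. Give $U$ the framing $+1$ with respect to this
disk. A twist along the disk identifies the result of surgery on $U$ with $S^2\times I$,
relative to the boundary and to $\{a,b\}\times I$. It carries $o\times I$ to an arc
$\delta$, and $B_\delta$ is the result of surgery on $U\subseteq B\times I$.

By (i) and the choice of framing, the surgery curve is homologous in $B^*\times I-U$ to a
meridian of $U$. Hence the first homology of $B_\delta-\{a,b\}\times I$ is that of
$B^*\times0$, and the meridian of $U$ is zero in it. Away from $U$, the cover $R$ therefore
agrees with $F\times I$. It follows that $R$ is obtained from $F\times I$ by surgery on the
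$n$ lifts $t^kU_0$ of $U$, with the lifted framings.

For disjoint oriented curves $\alpha,\beta\subseteq F\times I$ with generic projections to
$F$, let $\lk(\alpha,\beta)$ be the signed number of crossings of $\alpha$ over $\beta$. This
is an isotopy invariant. We orient $F$ so that
$\lk(\alpha,\beta)-\lk(\beta,\alpha)=\alpha\cdot\beta$. If $\ell$ is the framed longitude of
$U_0$, define
$$c(U)=[U_0]\in H_1(F)=\OO,\qquad \lambda(U)=\sum_{k=0}^{n-1}\lk(\ell,t^kU_0)\,t^k\in\OO .$$
Theorem~\ref{th.real} rests on two lemmas about these quantities.

\begin{lemma}\label{lem.comp}
Let $U$ be admissible, $c=c(U)$ and $\lambda=\lambda(U)$.
\begin{enumerate}
\item[\rm(a)] $\lambda-\bar\lambda=c\bar c\theta$.
\item[\rm(b)] If $\lambda$ is invertible in $E$, then $L_{\lambda/\bar\lambda}$ is induced by a
smooth slice disk.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For every $k$ we have
$$\lk(t^kU_0,\ell)=\lk(t^k\ell,U_0)=\lk(\ell,t^{-k}U_0).$$
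When $t^k\ne1$, the first equality holds because $\ell$ is parallel to $U_0$. When
$t^k=1$, it holds because $U_0$ and $\ell$ can be interchanged by an isotopy inside a
tubular neighborhood. Therefore
$$\lambda-\bar\lambda=\sum_k\big(\lk(\ell,t^kU_0)-\lk(t^kU_0,\ell)\big)t^k
=\langle c,c\rangle=c\bar c\theta .$$

(b) Let $Y$ be the complement in $F\times I$ of the lifts of $U$, and $m$ the meridian of
$U_0$. Then $H_1(Y)=i_0H_1(F)\oplus\Z[G]m$. Pushing a curve $\alpha\subseteq Y$ down to
$F\times0$, or up to $F\times1$, shows that its class is
$$i_0[\alpha]+\sum_k\lk(\alpha,t^kU_0)\,t^km\;=\;i_1[\alpha]+\sum_k\lk(t^kU_0,\alpha)\,t^km .$$
In particular $i_1x=i_0x+\langle x,c\rangle m$ for $x\in H_1(F)$.

Now $H_1(R)$ is the quotient of $H_1(Y)$ by the translates of $\ell$. Rationally, the
images of $i_0$ and $i_1$ lie in the direct summand
$$H_1(R)\otimes_{\Z[G]}E=(i_0E\oplus Em)\big/E\cdot(i_0c+\lambda m).$$
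Since $\lambda$ is invertible, $i_0$ maps $E$ isomorphically onto this summand, and
$m=-\lambda^{-1}i_0c$ there. Using (a),
$$i_1x=(1-c\bar c\theta/\lambda)\,i_0x=(\bar\lambda/\lambda)\,i_0x .$$
So $i_0x+i_1y=0$ if and only if $y=-(\lambda/\bar\lambda)x$. The assertion follows from
\eqref{eq.R} and Lemma~\ref{lem.disk}.
\end{proof}

\begin{lemma}\label{lem.exist}
If $c,\lambda\in\OO$ satisfy $\lambda-\bar\lambda=c\bar c\theta$, then there is an admissible
$U$, with a lift $U_0$, such that $c(U)=c$ and $\lambda(U)=\lambda$.
\end{lemma}

\begin{proof}
The group $\pi=\pi_1(B^*)$ is free on loops $x_a,x_b$ around $a$ and $b$. The kernel of
$\pi\to G\cong\Z/p\times\Z/q$ is generated by $[\pi,\pi]$, $x_a^p$ and $x_b^q$. This kernel
maps onto $H_1(F)$, and the last two elements map to zero. So there is a knot
$U\subseteq B^*\times I$, representing an element of $[\pi,\pi]$, with a lift in the class
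$c$. It satisfies (i), and it is null-homotopic in $(S^2-\{a,b\})\times I$. Hence finitely
many crossing changes turn it into a knot satisfying (ii). Each crossing change is
supported near an arc with its ends on $U$, and these arcs can be chosen to miss
$(S^2-\operatorname{Int}B)\times I$. Then the homotopy class of $U$ in $B^*\times I$ is not
affected. We now have an admissible $U$ with $c(U)=c$.

Next we alter $\lambda(U)$. A crossing change of $U$ is a band sum of $U$ with one of its
own meridians; we carry the framing along as a ribbon. The core of the band, together
with an arc of $U$, forms a loop with some monodromy $h\in G$. Any $h$ can be attained by
a suitable choice of band. Upstairs we change a crossing of $U_0$ with $hU_0$ and one of
$U_0$ with $h^{-1}U_0$, and so $\lambda(U)$ changes by $\pm(h+\bar h)$. When $h=1$ this is the
change of $\pm2$ in the self-linking of the ribbon.

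Perform two crossing changes of opposite signs, along parallel bands. They cancel, up
to isotopy of framed knots. Now reroute the second band by passing it once through
$o\times I$, so that its monodromy becomes $hg$. The resulting framed knot $U'$ is still
isotopic to $U$ in $(S^2-\{a,b\})\times I$, and it is homotopic to $U$ in $B^*\times I$. Thus
$U'$ is admissible, has the framing $+1$, and satisfies
$$c(U')=c,\qquad \lambda(U')=\lambda(U)\pm\big(h(1-g)+\overline{h(1-g)}\big).$$
Both $h$ and the sign are at our disposal. Since $1-g$ is a unit, the elements $h(1-g)$
generate $\OO$ additively. By repeating the move we can therefore add $w+\bar w$ to
$\lambda(U)$, for any $w\in\OO$.

By Lemma~\ref{lem.comp}(a), the difference $r=\lambda-\lambda(U)$ satisfies $\bar r=r$. Take
$w=r/(1-t)\in\OO$. Since $(1-t)^{-1}+(1-t^{-1})^{-1}=1$, we have $w+\bar w=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.real}]
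Let $u\in E$ with $u\bar u=1$. Let $\epsilon\in E$ be the idempotent which is $1$ in those
field factors where $u=1$, and $0$ in the others. Choose an integer $N>0$ such that
$$c=N(1-u)\qquad\text{and}\qquad\lambda=N^2\big((1-u)\theta+\epsilon\big)$$
lie in $\OO$. Then $\lambda$ is invertible in $E$, and
$\lambda-\bar\lambda=N^2(2-u-\bar u)\theta=c\bar c\theta$. In a factor where $u\neq1$ we have
$\lambda/\bar\lambda=-(1-u)/(1-\bar u)=u$, and in the other factors $\lambda/\bar\lambda=1=u$.
Now apply Lemmas~\ref{lem.exist} and~\ref{lem.comp}(b).
\end{proof}

\section{Lagrangians of ribbon disks}

From now on $p$ is a prime power and $q$ is an odd prime not dividing $p$.

\subsection{Branched covers}\label{sec.cov}

Let $D$ be any slice disk for $Q$. Let $\Sigma$ and $V$ be the $p$-fold cyclic covers of
$S^3$ and $B^4$ branched along $Q$ and $D$. Then
$$H_1(\Sigma)=\A(Q)/(t^p-1),\qquad H_1(V)=\A(D)/(t^p-1),$$
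and we put $\mathcal K(D)=\Ker\{H_1(\Sigma)\to H_1(V)\}$.

If $M_p$ is the $p$-fold cyclic cover of the $0$-surgery $M$, then
$H_1(M_p)=\Z\oplus H_1(\Sigma)$, where $\Z$ is generated by the preimage of a meridian. Let
$\xi=e^{2\pi i/q}$. A character $\chi\colon H_1(\Sigma)\to\Z/q$ defines a homomorphism
$$\rho\colon H_1(M_p)\to\C(s)^\times,\qquad \rho(k,x)=s^k\xi^{\chi(x)} .$$
We denote by $\tau(\chi)\in\C(s)^\times$ the Reidemeister torsion of $M_p$ with these
coefficients. It is defined up to a non-zero constant and a power of $s$. (The
required acyclicity will be visible in Lemma~\ref{lem.tor}.) We use two known facts.

\begin{itemize}
\item[(A)] $|\mathcal K(D)|^2=|H_1(\Sigma)|$.
\item[(B)] If $\chi$ vanishes on $\mathcal K(D)$, then $\tau(\chi)$ is a \emph{norm}: it has the
form $f(s)\bar f(s^{-1})$, where $f\in\C(s)$ and $\bar f$ has the conjugate coefficients. In
particular $\tau(\chi)$ has even order at every point of the unit circle.
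\end{itemize}

Fact (A) holds because $V$ is a rational homology ball \cite{CG}. Fact (B) is the form
which Kirk and Livingston \cite[Section 6]{KL} gave to the Casson--Gordon obstruction.
Indeed $\chi$ extends to a character of $H_1(V)$ of order a power of $q$, the $p$-fold
cover of the exterior of $D$ is then acyclic over $\C(s)$ by \cite{CG}, and Milnor's
duality theorem \cite{Mi} applies.

Write $H=\OO/(t^p-1)$, so that $H_1(\Sigma)=H\oplus H$ and $\chi=(\chi_0,\chi_1)$. The next
lemma is in substance the known computation of the twisted Alexander polynomials of
torus knots (see \cite{HKL},\cite{CKP}). We include a proof.

\begin{lemma}\label{lem.tor}
$H=\F_q[t]/(1+t+\dots+t^{p-1})$, and there is a unit $e$ of $H$ such that, for every
$\chi$,
$$\tau(\chi)=\frac{(s^q-1)^{2p-2}}
{\prod_{i=0}^{p-1}\big(s\,\xi^{\chi_0(t^ie)}-1\big)\big(s\,\xi^{\chi_1(t^ie)}-1\big)} .$$
\end{lemma}

\begin{proof}
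The $p$-fold cyclic cover $X_p$ of $X$ is the mapping torus of $t^p\colon F\to F$, a map of
order $q$. So $X_p$ is Seifert fibered over $F/\langle t^p\rangle$. This surface is the
$p$-fold cyclic cover of $B$ branched at $a$ alone, which is a disk. There are $p$
exceptional fibers $\gamma_0,\dots,\gamma_{p-1}$, lying over the preimages of $b$. Each has
multiplicity $q$ and meets $F$ once, and $t$ permutes them cyclically.

It follows that $H_1(X_p)=\Z\oplus H$ is generated by the $\gamma_i$, subject only to
$q\gamma_0=\dots=q\gamma_{p-1}$. Thus $H\cong(\Z/q)^{p-1}$, and the component $e\in H$ of
$\gamma_0$ generates $H$ over $\Lambda$, i.e.\ is a unit. With a suitable numbering,
$\gamma_i=(1,t^ie)$. As $1-t$ is invertible in $H$, the ring $H$ is a quotient of
$\F_q[t]/(1+t+\dots+t^{p-1})$. The two have the same order, so they are equal.

The manifold $X_p$ is the union of $p$ solid tori, with cores $\gamma_i$, and the product of
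a circle with a planar surface of Euler characteristic $1-p$. The circle factor is the
regular fiber $q\gamma_i$, on which $\rho$ takes the value $s^q$. If $Z$ is a finite complex
and $\rho$ takes the value $z\ne1$ on the circle, then $S^1\times Z$ is acyclic, with
torsion $(z-1)^{-\operatorname{eu}(Z)}$, where $\operatorname{eu}$ is the Euler characteristic.
In particular the tori along which the pieces meet contribute $1$. Since $M_p$ is the
double of $X_p$, the formula follows from the multiplicativity of torsion.
\end{proof}

Note that $t$ has order exactly $p$ in $H$, because $1+t+\dots+t^{p-1}$ vanishes at a
primitive $p$-th root of unity $\omega$ in the algebraic closure of $\F_q$. For a unit $v$
of $H$ we set
$$\Gamma_v=\{(x,-vx):x\in H\}\subseteq H_1(\Sigma).$$

\begin{proposition}\label{prop.norm}
If $\tau(\chi)$ is a norm for every $\chi$ which vanishes on $\Gamma_v$, then $v$ is a power
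of $t$.
\end{proposition}

\begin{proof}
For any homomorphism $\psi\colon H\to\Z/q$, the character with $\chi_0(x)=\psi(vx)$ and
$\chi_1=\psi$ vanishes on $\Gamma_v$. The numerator in Lemma~\ref{lem.tor} is a square, and
the zeros of the denominator lie on the unit circle. So every element of $\Z/q$ occurs an
even number of times in the list
$$\psi(e),\dots,\psi(t^{p-1}e),\ \psi(ve),\dots,\psi(vt^{p-1}e).$$
In other words, the element
$$z=\sum_{i=0}^{p-1}\big([t^ie]+[vt^ie]\big)$$
of the group ring $\F_2[H]$ of the additive group of $H$ maps to zero in $\F_2[\Z/q]$, for
every $\psi$. Every character of $H$ with values in the algebraic closure of $\F_2$
factors through some $\psi$, and so kills $z$. Since $H$ has odd order, Fourier inversion
gives $z=0$. But the elements $t^ie$ are distinct, so $[e]$ has to cancel against some
$[vt^ie]$. Thus $v=t^{-i}$.
\end{proof}

\subsection{A congruence}

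Let $\OO_{(q)}\subseteq E$ be the ring obtained from $\OO$ by inverting the integers prime to
$q$. Since $qH=0$, the projection $\OO\to H$ extends to $\OO_{(q)}$. We write $u_H$ for the
image of $u$.

\begin{theorem}\label{th.cong}
Let $D$ be a slice disk for $Q$ with $L(D)=L_u$, where $u\in\OO_{(q)}$. Suppose that either
\begin{enumerate}
\item[\rm(a)] $\A(Q)\to\A(D)$ is onto, for example because $D$ is homotopy-ribbon, or
\item[\rm(b)] $\A(Q)/P(D)$ has no element of order $q$.
\end{enumerate}
Then $u_H$ is a power of $t$.
\end{theorem}

\begin{proof}
Since $\bar u\in\OO_{(q)}$ and $u\bar u=1$, the element $v=u_H$ is a unit. Put
$\hat P=\A(Q)\cap L_u$, so that $P(D)\subseteq\hat P$ and $\hat P/P(D)$ is a torsion group. The
image of $\hat P$ in $H_1(\Sigma)$ lies in $\Gamma_v$. It is all of $\Gamma_v$, because there is an
integer $N\equiv1\pmod q$ with $Nu\in\OO$, and $(Nx,-Nux)\in\hat P$ for every $x\in\OO$. By
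(A), the groups $\Gamma_v$ and $\mathcal K(D)$ have the same order.

In case (a) we have $\A(D)=\A(Q)/P(D)$. So $\mathcal K(D)$ is the image of $P(D)$, and
$\mathcal K(D)\subseteq\Gamma_v$. In case (b), every element of $\hat P$ is carried into $P(D)$ by
some integer prime to $q$. So $\Gamma_v$ is the image of $P(D)$, and
$\Gamma_v\subseteq\mathcal K(D)$. In both cases $\mathcal K(D)=\Gamma_v$, and the theorem follows from (B)
and Proposition~\ref{prop.norm}.
\end{proof}

\section{Comparison of slice and ribbon disks}

We can now put the two theorems together.

\begin{theorem}\label{th.main}
Let $p\ge3$ be a prime power and $q$ an odd prime not dividing $p$. Then
$Q=T_{p,q}\#-T_{p,q}$ has infinitely many Lagrangians $L$, among them $L_{-1}$, with all of
the following properties.
\begin{enumerate}
\item[\rm(a)] $L$ is induced by a smooth slice disk in $B^4$.
\item[\rm(b)] $L$ is not induced by any ribbon disk, nor by any locally flat
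homotopy-ribbon disk.
\item[\rm(c)] For every slice disk $D$ inducing $L$, the map $\A(Q)\to\A(D)$ is not onto, and
its image contains an element of order $q$. In particular $P(D)$ is not equal to its
annihilator under the integral Blanchfield form.
\item[\rm(d)] There is a character $\chi\colon H_1(\Sigma)\to\Z/q$, vanishing on the image of
$\A(Q)\cap L$, for which $\tau(\chi)$ is not a norm.
\end{enumerate}
\end{theorem}

\begin{proof}
First, $-1$ is not a power of $t$ in $H$. Indeed both $\omega$ and $\omega^2$ are roots of
$1+t+\dots+t^{p-1}$, since $p\ge3$. If $t^k=-1$ we would have $\omega^k=\omega^{2k}=-1$, which
is impossible in odd characteristic.

For $k\in\Z$ put
$$u_k=-\frac{1+kqt}{1+kqt^{-1}} .$$
As $\OO$ is finitely generated over $\Z$, the number $q$ lies in every maximal ideal of
$\OO_{(q)}$. So $u_k$ is a unit of $\OO_{(q)}$, with $u_k\bar u_k=1$ and $(u_k)_H=-1$. Evaluating at
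a root of $\Delta$, which is not real, shows that the $u_k$ are distinct. Also $u_0=-1$.

Let $L=L_{u_k}$. Then (a) is Theorem~\ref{th.real}, while (b) and the first sentence of (c)
follow from Theorem~\ref{th.cong}. The values of the integral Blanchfield form lie in
$\Delta^{-1}\Lambda/\Lambda\cong\OO$, which has no $\Z$-torsion. So the quotient of $\A(Q)$ by an
annihilator never has $\Z$-torsion, and this gives the rest of (c). Finally, we saw in
the proof of Theorem~\ref{th.cong} that the image of $\A(Q)\cap L$ is $\Gamma_{-1}$, so (d)
follows from Proposition~\ref{prop.norm}.
\end{proof}

For example, let $p=3$ and $q=5$. Choose $\chi_1$ with the values $1,1,3$ on $e,te,t^2e$, and
let $\chi_0=-\chi_1$. Then $\chi$ vanishes on $\Gamma_{-1}$, and $\tau(\chi)$ has simple poles at
$\xi^2$ and $\xi^3$.

\begin{remark}
One can see geometrically why (a) and (d) are compatible with (B). The annulus over
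$b\times I$ misses $C_\delta$ and joins the exceptional orbits of order $q$ at the two ends.
Its lifts to $V$ show that, for the disks of Theorem~\ref{th.real}, $\mathcal K(D)$ is always
one of the subgroups $\Gamma_{t^k}$, whatever the value of $u$. Thus the Casson--Gordon
metabolizer of a slice disk need not be the reduction of its Lagrangian.
\end{remark}

\begin{remark}
Connected sum with a $2$-knot does not change $L(D)$. So the disks in
Theorem~\ref{th.main} are pairwise distinct modulo local knotting, in the sense of
\cite{MM}, and none of them is equivalent in that sense to a homotopy-ribbon disk.
\end{remark}

There is also a consequence for Seifert surfaces. If $S$ is a Seifert surface of genus $r$
for a knot $K$, a \emph{derivative} \cite{CHL} is a link $J$ of $r$ disjoint curves on $S$
which form a basis for a summand of $H_1(S)$ on which the Seifert form vanishes. Let
$P_J\subseteq\A(K)$ be the submodule generated by lifts of the components of $J$. We say that
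$J$ \emph{represents} $P_J\otimes\Q$. Cochran and Davis \cite{CD} disproved Kauffman's
conjecture by finding a slice knot with a genus one Seifert surface carrying no slice
derivative. For the Lagrangians of Theorem~\ref{th.main}, no change of Seifert surface
helps.

\begin{corollary}
Let $L$ be as in Theorem~\ref{th.main}. No derivative which represents $L$, on any Seifert
surface for $Q$, bounds disjoint locally flat disks in $B^4$.
\end{corollary}

\begin{proof}
Suppose that $J\subseteq S$ is such a derivative, and let $Z\subseteq H_1(S)$ be its span. The
Seifert form is a map $\sigma\colon H_1(S)\to H_1(S)^*$, and $\A(Q)$ is the cokernel of
$t\sigma-\sigma^T$. The submodule $P_J$ is generated by $\sigma(Z)$, which lies in the annihilator
$Z^0\subseteq H_1(S)^*$ of $Z$. Conversely $Z^0=(\sigma-\sigma^T)(Z)$, and
$(\sigma-\sigma^T)x=(1-t)\sigma x$ in $\A(Q)$. So $P_J$ is generated by $Z^0$. It follows that
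$\A(Q)/P_J$ has an $r\times r$ presentation matrix, whose determinant takes the value $\pm1$
at $t=1$. This matrix is injective modulo $q$, so $\A(Q)/P_J$ has no element of order $q$.

Surgery on $S$ along the disks bounded by $J$ gives a slice disk $D$ for $Q$. The push-offs
of the components of $J$ bound parallel disks in the complement of $D$, so
$P_J\subseteq P(D)$. Thus $L\subseteq L(D)$, and the two Lagrangians are equal. Then $P(D)/P_J$
is a torsion group, so $\A(Q)/P(D)$ has no element of order $q$ either. This contradicts
Theorem~\ref{th.main}(c).
\end{proof}

Our construction depends on a circle action, and this confines it to cyclotomic factors
of the Alexander polynomial.

\begin{question}
Suppose that no root of the Alexander polynomial of $K$ is a root of unity. Can
$\A(K)/P(D)$ have $\Z$-torsion for a slice disk $D$? Can $L(D)$ fail to be the Lagrangian
of a homotopy-ribbon disk?
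\end{question}

\end{document}
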